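\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,xspace,enumerate}

\newcommand{\RM}{\texttt{Random\-Maker}\xspace}
\newcommand{\CB}{\texttt{Clever\-Breaker}\xspace}
\newcommand{\prob}[1]{\Pr\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Half-random games with an arbitrary degree requirement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Maker-Breaker games on the edges of $K_n$ in which Maker claims $a$ random free edges per turn and Breaker answers optimally with one. Groschwitz and Szab\'o proved that $\ln\ln n$ is the sharp threshold bias for connectivity, for Hamiltonicity, and for minimum degree $k$ when $k$ is fixed.

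We treat every $k=k(n)$ from $1$ to $n-1$. For minimum degree $k$, for $k$-connectivity, and for packing $k/2$ Hamilton cycles, we find the sharp threshold and determine Maker's winning probability up to $o(1)$ for every bias. The answer is the same in the three games. It is a double exponential law for $k\ll\ln n$, the value of a restart problem for Brownian motion when $k$ has order $\ln n$, and the law of the birthday problem for $k\gg\ln n$.
\end{abstract}

\section{Introduction}

Let $\cP$ be a family of graphs on $n$ labelled vertices. In the $(a:b)$ Maker-Breaker game $\cP$, two players share out the edges of $K_n$. Maker starts and takes $a$ free edges per turn, and Breaker takes $b$. When no free edge remains, Maker has won if her graph belongs to $\cP$.

We write $\cD_k$ for the family of graphs of minimum degree at least $k$, and $\cH_k$ for the family of $k$-connected graphs that contain $\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles. Call $\cP$ a \emph{game of degree $k$} if
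\[\cH_k\subseteq\cP\subseteq\cD_k.\]
Minimum degree $k$, $k$-edge-connectivity and $k$-connectivity are games of degree $k$. For even $k$, so is the game of building $k/2$ edge-disjoint Hamilton cycles.

\subsection{Threshold bias and random graphs}

The study of biased games goes back to Chv\'atal and Erd\H os~\cite{CE}. Between optimal players, the winner of the $(1:b)$ game changes at $b=(1+o(1))n/\ln n$. This was shown by Gebauer and Szab\'o~\cite{GeS} for connectivity and by Krivelevich~\cite{Kr} for Hamiltonicity. Between two random players the change occurs at the same place, and in both settings it is caused by vertices of low degree.

In random graphs the minimum degree controls much more. It determines the threshold for $k$-connectivity~\cite{ER}, and at every density a random graph of minimum degree $\delta$ asymptotically almost surely (a.a.s.) has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles. The latter is the outcome of work by several authors, described in~\cite{KO}.

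\subsection{Half-random games}

In the games of this paper, \RM chooses each of her edges uniformly among the free ones, while \CB may follow any strategy. The bias is $(a:1)$.

\begin{defin}
The \emph{value} $\val_a(\cP)$ is the minimum, over all strategies of \CB, of the probability that \RM wins. A function $a^*(n)$ is a \emph{sharp threshold bias} if, for every $\epsilon\in(0,1)$, the value tends to $1$ for $a=(1+\epsilon)a^*$ and to $0$ for $a=(1-\epsilon)a^*$.
\end{defin}

Groschwitz and Szab\'o~\cite{GS} proved that $\ln\ln n$ is a sharp threshold bias for connectivity, Hamiltonicity and minimum degree $k$, and indicated the extension to $k$-connectivity. Independently, Krivelevich and Kronenberg~\cite{KK} obtained the order of magnitude for Hamiltonicity and $k$-connectivity. In both papers $k$ is a constant. We know of no earlier result on these games for growing $k$.

\subsection{Results}

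In the next four theorems $k=k(n)$, $a=a(n)$, and $\cP$ is any game of degree $k$. Put
\[h(\mu,y)=\mu-y-y\ln(\mu/y),\qquad h(\mu,0)=\mu .\]

\begin{thm}\label{thm:threshold}
Let $1\le k\le n-1$, and define $a_1>k$ and $a_2>0$ by
\[h(a_1,k)=\ln\ln n,\qquad \frac{1-e^{-2a_2/n}}{2a_2/n}=1-\frac kn .\]
Then $\max\{a_1,a_2\}$ is a sharp threshold bias for $\cP$.
\end{thm}

Thus the threshold $\ln\ln n$ of~\cite{GS} persists exactly as long as $k=o(\ln\ln n)$. For $\ln\ln n\ll k\ll n$ the threshold is $k$, and for $n-k=o(n)$ it is $n^2/(2(n-k))$.

We deduce Theorem~\ref{thm:threshold} from the asymptotic value of the game, which takes three forms.

\begin{thm}\label{thm:small}
Let $k=o(\ln n)$, and let $p$ be the probability that a Poisson variable of mean $a$ is less than $k$. If $a<k$ then $\val_a(\cP)=o(1)$. If $a\ge k$ then
\[\val_a(\cP)=\exp\left(-\frac{\ln n}{a}\,p\ln\frac1p\right)+o(1).\]
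\end{thm}

For example, if $\ln\ln n\ll k\ll\ln n$, the winner changes at
\[a=k+(1+o(1))\sqrt{2k\ln\left((\ln n)/k\right)}.\]

For the second form, let $W$ be a standard Brownian motion with respect to some filtration. An \emph{attempt} begun at time $r$ has the \emph{score}
\[Z(r)=\int_0^2\sqrt{1-s/2}\;dW(r+s),\]
which is standard normal. A first attempt begins at time $0$. A \emph{restart rule with deadline $c$} consists of finitely many fixed times in $(0,c]$ and, at each of them, an adapted decision whether to discard the current attempt and begin a new one. Let $R$ be the time at which the last attempt begins, and set
\[V(c,x)=\inf\prob{Z(R)\ge-x},\]
where the infimum is over all restart rules with deadline $c$.

\begin{thm}\label{thm:middle}
If $(\ln n)/k\to c\in(0,\infty)$ and $(a-k)/\sqrt k\to x\in\mathbb R$, then $\val_a(\cP)\to V(c,x)$. The function $V(c,\cdot)$ is a continuous distribution function.
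\end{thm}

\begin{thm}\label{thm:large}
Let $k/\ln n\to\infty$ and $k\le n-3$. Put $T=(\binom n2+1)/(a+1)$, and let $\xi_1,\xi_2,\dots$ be independent with $\prob{\xi_t\ge i}=\min\{1,t/T\}^i$ for $i=0,1,\dots$. Then
\[\val_a(\cP)=\prob{\xi_1+\dots+\xi_{n-k}\ge k}+o(1).\]
If also $k=o(n^{2/3})$, this equals $\Phi((a-k)/\sqrt k)+o(1)$, where $\Phi$ is the standard normal distribution function.
\end{thm}

For integer $T$, the probability in Theorem~\ref{thm:large} is that of seeing at least $k$ collisions when $n$ balls are thrown into $T$ bins. The remaining cases $k=n-2$ and $k=n-1$ are settled in Proposition~\ref{prop:last}.

\medskip
\noindent{\bf Remarks.}
{\bf 1.} Here is the reason for the three forms. While \CB uses up the edges at one vertex, \RM gets about $a$ of them, and her average degree rises by about $2a$. He can start afresh at an isolated vertex until her average degree reaches $\ln n$. So he has many attempts if $a\ll\ln n$ and essentially one if $a\gg\ln n$.

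{\bf 2.} Attacking one vertex after another is the strategy of~\cite{GS}, and the branching in Section~\ref{sec:smallM} is modelled on the saviour edges of that paper. Our rule for giving up a vertex is the CUSUM rule of sequential analysis, which is optimal in the quickest search problem~\cite{LPXG,BK}. In that problem, returns to abandoned streams are handled by an additive potential in~\cite{Pop}. The potential we use is an integrated scale function in the sense of~\cite{KKR}.

{\bf 3.} The Hamilton cycle in~\cite{GS} is found early, in a sparse expander. We use the graph at the end of the game, which satisfies a degree condition of P\'osa type outside a small set of vertices.

\subsection{Terminology and organization}

Throughout,
\[L=\ln n,\qquad N=\binom n2,\qquad d=n-k,\qquad T=\frac{N+1}{a+1}.\]
Taking a single edge is a \emph{move}, and one turn of each player makes a \emph{round}. The \emph{degree} of a vertex refers to Maker's graph unless we say Breaker-degree, and $G$ is her final graph. Breaker wins $\cD_k$ exactly when he gets $d$ edges at some vertex. He has a $t$th move exactly when $t<T$, and there are $(a+1)(T-t)$ free edges just before it.

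We write $y_+=\max\{y,0\}$, ignore harmless rounding, and pass to subsequences when distinguishing cases. We use Freedman's inequality~\cite{Fr}, and Rosenthal's inequality and the functional central limit theorem for martingales~\cite{HH}.

Section~\ref{sec:star} analyses the play at a single vertex. The theorems are proved in Section~\ref{sec:main}. Four analytic lemmas are proved in the Appendix.

\section{The star strategy}\label{sec:star}

We begin with some general facts. By backward induction, the value does not change if Breaker may use extra randomness, provided that Maker's next edge is uniform given everything he has seen. By~\cite[Section 2]{GS}, against any strategy Maker's graph after $t$ rounds can be coupled to lie inside the uniform random graph $G(n,(a+1)t)$.

\begin{lem}\label{lem:mono}
If $\cP$ is increasing, then $\val_a(\cP)\le\val_{a+1}(\cP)$.
\end{lem}
\begin{proof}
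In the $(a:1)$ game Breaker plays an imaginary $(a+1:1)$ game optimally. He copies each edge of Maker that is free in the imaginary game. When she claims an edge that she already owns there, and once more at the end of each of her turns, he gives her a uniformly random free edge of the imaginary game. The imaginary game has the correct distribution, and Maker's final graph in it contains her real one.
\end{proof}

Let $\chi_i(v)$ indicate that Maker's $i$th edge contains $v$, and let $q_i(v)$ be the probability of this given the past. The sum of the $q_i(v)$ over the moves played so far is the \emph{exposure} of $v$.

\begin{lem}\label{lem:exposure}
For $0<y<\mu$, the probability that a given vertex ever has exposure at least $\mu$ and degree at most $y$ is at most $e^{-h(\mu,y)}$. Hence for every $\epsilon>0$ there is $\gamma>0$ such that, if $\mu\ge(1+\epsilon)L$, then a.a.s.\ no vertex ever has exposure at least $\mu$ and degree at most $\gamma\mu$.
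\end{lem}
\begin{proof}
With $z=y/\mu$, apply the maximal inequality to the nonnegative supermartingale $z^{\sum\chi_i(v)}e^{(1-z)\sum q_i(v)}$. The second statement is a union bound.
\end{proof}

Breaker follows the \emph{star strategy} at $v$ if he claims a free edge at $v$ whenever there is one.

\begin{lem}\label{lem:star}
\begin{enumerate}[(a)]
\item From any position, the degree of $v$ after any given number of further moves is stochastically smallest under the star strategy at $v$.
\item Let $t_0\le2T/3$, and let $J$ be the degree of a fixed vertex $v$ after $t_0$ rounds of the star strategy at $v$. Then $\E J\le nt_0/T$, and with probability $1-o(1/n)$,
\[|J-\E J|\le\Delta:=L\sqrt{nt_0/T}+L^2 .\]
\end{enumerate}
\end{lem}
\begin{proof}
Consider two games with the same number $F$ of free edges, of which $f_1$ and $f_2\le f_1$ are at $v$. Couple Maker's moves by a uniform $U\in\{1,\dots,F\}$, letting her hit $v$ in game $j$ if $U\le f_j$. If Breaker uses the star strategy in game 2, then $f_2\le f_1$ persists, and each hit in game 2 is a hit in game 1. This proves (a).

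If he uses it in both games and $f_1=f_2+1$, then the numbers of further hits differ by at most one. So the Doob martingale of $J$ has increments of size at most $1$, and the $i$th has conditional variance at most $q_i(v)$. At least $(N-2)/3$ edges are free throughout, so these variances sum to $O(nt_0/T)$. Freedman's inequality gives the concentration. The bound on $\E J$ follows from the coupling with $G(n,(a+1)t_0)$.
\end{proof}

A \emph{geometric} variable counts the failures before the first success; it is infinite if the success probability is $0$. Given $t_0\le2T/3$, let $\xi_t$, $t>t_0$, be independent geometric variables with success probabilities $(T-t)_+/(T-t_0)$. Define $\xi_t^-$ in the same way, but with the success probability multiplied by $1+7/n$ and capped at $1$. Put
\[\Xi(t_0,u)=\sum_{t_0<t\le u}\xi_t,\qquad \Xi^-(t_0,u)=\sum_{t_0<t\le u}\xi_t^- .\]
The sum in Theorem~\ref{thm:large} is $\Xi(0,d)$. For $t<T$ we have
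\begin{equation}\label{eq:rho}
\rho_t:=\E\xi_t=\frac{t-t_0}{T-t},\qquad \rho_t-\frac7n(1+\rho_t)\le\E\xi_t^-\le\rho_t .
\end{equation}

\begin{lem}\label{lem:scan}
Suppose that after $t_0\le\min\{d,2T/3\}$ rounds $v$ has degree $j$ and Breaker-degree $t_0-g$. Under the star strategy at $v$, the probability that its final degree is less than $k$ lies between $\prob{j+\Xi(t_0,d+g)<k}$ and $\prob{j+\Xi^-(t_0,d+g)<k}$.
\end{lem}
\begin{proof}
List the free edges at $v$. In each turn Breaker inspects the list from where he last stopped, until he finds a free edge, and claims it. Reveal only the results of these inspections. All inspected edges are occupied. By symmetry, the current set of free edges is a uniform subset, of the appropriate size, of the uninspected edges that were free after round $t_0$. So if the $i$th inspection takes place in round $t$, it succeeds with conditional probability
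\[\frac{(a+1)(T-t)_+}{(a+1)(T-t_0)-i}.\]
Since $i\le n-1$ and $(a+1)(T-t_0)\ge N/3$, this lies between the success probabilities of $\xi_t$ and $\xi_t^-$. Breaker reaches $d$ edges at $v$ exactly when he succeeds in rounds $t_0+1,\dots,d+g$ before the list ends. This allows him $k-1-j$ failures.
\end{proof}

The two bounds are close to each other.

\begin{lem}\label{lem:geom}
Let $u\le n$, $\Xi=\Xi(t_0,u)$ and $\Xi^-=\Xi^-(t_0,u)$. Then $\prob{\Xi=y}\le y^{-1/2}$ for every integer $y\ge1$. If $y\to\infty$ and $y\le2n$, then $\prob{\Xi^-<y}=\prob{\Xi<y}+o(1)$.
\end{lem}

\section{\CB vs \RM}\label{sec:main}

Sections~\ref{sec:targets}--\ref{sec:large} solve the minimum degree game. In each range they also give some extra information on $G$, which Section~\ref{sec:ham} turns into connectivity and Hamilton cycles.

\subsection{\CB works on one vertex at a time}\label{sec:targets}

Let $a\le2L^7$. We consider the first $nL^8$ moves of Maker after Breaker's first move, and number them from $1$. During this period her graph lies in $G(n,3nL^8)$. So a.a.s.\ it has maximum degree $O(L^8)$ and contains no $K_{2,3}$.

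To each move of Breaker we assign a vertex, which is the \emph{target} during Maker's next turn. The \emph{work} $w(v)\le n-1$ is the number of moves assigned to $v$ so far. We arrange that a.a.s., throughout the period, every $v$ has $n-w(v)+O(n^{2/3})$ free edges. This gives
\begin{equation}\label{eq:rate}
q_i(v)=\frac{n-w(v)}{N}+O(n^{-4/3}).
\end{equation}

For an arbitrary strategy, assign each edge of Breaker to an endpoint of largest current Breaker-degree. At most $\sqrt n$ edges at $v$ are claimed before its Breaker-degree reaches $\sqrt n$. Any later edge at $v$ that is not assigned to $v$ leads to a vertex of Breaker-degree at least $\sqrt n$, and there are $O(\sqrt nL^8)$ such vertices. So \eqref{eq:rate} holds.

The strategies that we construct consist of at most $L$ successive \emph{attacks} on distinct vertices. An attack on $v$ is a run of at most $n-1$ rounds of the star strategy, with target $v$. If no edge at $v$ is free, Breaker claims a substitute edge disjoint from all earlier substitutes. Before a vertex is attacked, its Breaker-degree is at most $L+1$. Hence each attack needs only $O(L^8)$ substitutes, these can be found, and \eqref{eq:rate} holds again.

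\subsection{\CB searches for a vertex of small degree}\label{sec:smallB}

In this subsection and the next we assume
\begin{equation}\label{eq:small}
k\le a=o(L),\qquad p=\prob{\Po(a)<k}\to0 .
\end{equation}
Put
\[K=k-1,\quad\theta=K/a,\quad\beta=1-\theta,\quad\ell=\ln(1/\theta),\quad I=\beta-\theta\ell .\]
If $k=1$, then $\ell=\infty$, and we use the conventions $0\cdot\infty=0$ and $0^0=1$. From $I=\sum_{m\ge2}\beta^m/(m(m-1))$ we get $\beta^2/2\le I\le\beta^2$. Since $p\to0$, we have $(a-K)/\sqrt a\to\infty$, that is, $Ia\to\infty$.

\begin{lem}\label{lem:poisson}
We have $\ln(1/p)=(1+o(1))Ia$. If $s_0=o(a)$, then uniformly for $0\le s\le s_0$ and integers $j\ge0$,
\[\prob{\Po(a-s)\le K-j}\le(1+o(1))\,p\,e^{\beta s}\theta^j .\]
\end{lem}

Our aim is therefore to show that the value is $e^{-pIL}+o(1)$.

Let each move of Maker take \emph{time} $2/n$. Give each vertex $v$ an independent Poisson process $\Pi_v$ of rate $1$ and a \emph{clock} $s_v$, initially $0$. In a move with target $v$, advance $s_v$ by $(n-w(v))/N\le2/n$, and couple $\chi_i(v)$ optimally with the increment of $\Pi_v$. By \eqref{eq:rate} they differ with probability $O(n^{-4/3})$, so a.a.s.\ they agree throughout. After $w$ complete rounds with target $v$,
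\begin{equation}\label{eq:clock}
a-s_v=\frac aN\binom{n-w}2\le a\left(1-\frac wn\right)^2 .
\end{equation}
Finally, let
\[X_v(s)=\beta s-\ell\,\Pi_v(s).\]

\begin{prop}\label{prop:smallB}
Under \eqref{eq:small}, $\val_a(\cD_k)\le e^{-pIL}+o(1)$.
\end{prop}
\begin{proof}
Fix a small $\epsilon>0$. Breaker makes $m=(1-2\epsilon)\beta L$ attacks; note that $m\to\infty$. Each attack is on a new vertex $v$, isolated in Maker's graph if possible. It ends after the round in which $X_v$ first becomes negative, or after $n-1$ rounds. Let $\sigma=\inf\{s:X_v(s)<0\}$, and call the attack \emph{successful} if $\sigma>a$ and $\Pi_v(a)\le K$. The processes used in different attacks are independent.

Tak\'acs's ballot theorem~\cite{Ta} states that
\[\prob{\sigma>a\mid\Pi_v(a)=j}=\left(1-\frac{\ell j}{\beta a}\right)_+ .\]
So each attack is successful with probability at least $p(1-\ell\theta/\beta)=pI/\beta$.

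The Laplace exponent of $X_v$ is $\psi(z)=\beta z+\theta^z-1$, with $\psi(1)=0$ and $\psi'(1)=I$. The Wiener--Hopf factorization (see~\cite[Section 2.1]{KKR}) gives the classical formula
\[\int_0^\infty e^{-\lambda s}\prob{\sigma>s}\,ds=\frac1{\beta z(\lambda)},\]
where $z(\lambda)\ge1$ solves $\psi(z)=\lambda$. For $k=1$ the formula is immediate, as $\sigma$ is exponential. Hence $\E\sigma=1/\beta$ and $\E\sigma^2=2/(\beta I)$.

Put $s=\min\{\sigma,a\}$. By \eqref{eq:clock} the attack takes time at most
\[2a\bigl(1-\sqrt{1-s/a}\bigr)+2a/n\le s+s^2/a+2a/n .\]
As $Ia\to\infty$, this bound has mean at most $(1+o(1))/\beta$, and its second moment is $O(1/(\beta I))$. The sum of the $m$ bounds has variance $O(L/I)=o(L^2)$. So a.a.s.\ all attacks end before time $(1-\epsilon)L$.

Until then Maker's graph lies in $G(n,(1-\epsilon/2)nL/2)$, which a.a.s.\ has more than $L$ isolated vertices. Thus a.a.s.\ every attack starts at an isolated vertex, and any successful attack wins the game. The value is at most $e^{-(1-2\epsilon)pIL}+o(1)$. Now let $\epsilon\to0$, noting that $e^{-(1\pm\epsilon)y}=e^{-y}+O(\epsilon)$ uniformly in $y\ge0$.
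\end{proof}

\subsection{\RM withstands every search}\label{sec:smallM}

A general strategy may spread its effort over many vertices and return to old ones. The following potential grows at rate at most $I$ whichever vertex is the target.

\begin{lem}\label{lem:phi}
There is a continuous function $\phi$, vanishing on $[-\infty,0]$, such that for $x>0$
\[e^x-1\le\phi'(x)\le e^x\qquad\text{and}\qquad\beta\phi'(x)+\phi(x-\ell)-\phi(x)=I .\]
\end{lem}

A \emph{branching} is an oriented forest with all in-degrees at most $1$.

\begin{prop}\label{prop:smallM}
Assume \eqref{eq:small}. For every small $\epsilon>0$ there is $\gamma>0$ such that, against any strategy, the following holds with probability at least $e^{-pIL}-O(\epsilon)$. The graph $G$ contains a branching in which every vertex of $G$-degree less than $\gamma L$ has out-degree at least $k$.
\end{prop}
\begin{proof}
Put $s_0=\sqrt{a/I}$, so that $1/I\ll s_0\ll a$. Choose a constant $A$ with $e^A\le(1+\epsilon)(e^A-1-A)$; then $e^A\le(1+\epsilon)\phi(A)$. We \emph{promote} $v$ at the first moment when $X_v(s_v)=A$ or $s_v=s_0$, provided this happens by time $\tau=(1+\epsilon)L$. Let $u_1,u_2,\dots$ be the promoted vertices in order, and let $x_i\le A$ be the value of $X_{u_i}$ at promotion.

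Let $\Psi=\sum_v\phi(X_v(s_v))$, each term being frozen at promotion. Only one clock runs at a time, and the clocks advance by at most $\tau$ in total by time $\tau$. By Lemma~\ref{lem:phi}, $\Psi$ has drift at most $I$ per unit of advance. Its jumps occur at rate at most $1$ and have size at most $e^A(1-e^{-\ell})=\beta e^A$. Its martingale part therefore has variance $O(IL)$. Since $IL\to\infty$, a.a.s.\ $\Psi\le(1+2\epsilon)IL$ at time $\tau$. At most $\tau/s_0=o(IL)$ vertices are promoted with $x_i<A$. Hence a.a.s.
\begin{equation}\label{eq:sum}
\sum_ie^{x_i}\le(1+4\epsilon)IL .
\end{equation}

Let $\mathcal E_i$ be the event $\Pi_{u_i}(a)\le K$. By the strong Markov property, the continuation of $\Pi_{u_i}$ after promotion is a Poisson process independent of the play so far and of the entire processes $\Pi_{u_1},\dots,\Pi_{u_{i-1}}$. Let $Y_i$ be the probability of $\mathcal E_i$ given this information. Lemma~\ref{lem:poisson} gives $Y_i\le(1+o(1))pe^{x_i}=o(1)$. By \eqref{eq:sum}, a.a.s.\ $\sum Y_i\le\Gamma:=(1+5\epsilon)pIL$.

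The products $\prod_{i\le m}(1-\mathbf 1_{\mathcal E_i})/(1-Y_i)$ form a martingale of mean $1$. Stopped just before $\sum Y_i$ exceeds $\Gamma$, it is bounded by $e^{(1+o(1))\Gamma}$. Therefore
\[\prob{\text{no $\mathcal E_i$ occurs}}\ge e^{-(1+o(1))\Gamma}-o(1)=e^{-pIL}-O(\epsilon).\]

Now run the game until time $L^5$. Whenever Maker claims an edge at the current target, orient it away from the target and call it an \emph{arc}. A.a.s.\ there are $O(L^5)$ arcs. In each move, the chance of creating an arc whose head lies on an earlier arc is then $O(L^5/n^2)$. So a.a.s.\ this never happens, and the arcs form a branching.

At most $2L^5/a$ clocks reach $a(1-L^{-6})$. With probability $1-O(1/L)$, none of the corresponding processes has a point in $[a(1-L^{-6}),a]$. Suppose that this holds and that no $\mathcal E_i$ occurs. There are three kinds of vertices.
\begin{itemize}
\item If $v$ is promoted and its clock reaches $a(1-L^{-6})$, its out-degree is $\Pi_v(a)\ge k$.
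\item If the clock of $v$ stays below $a(1-L^{-6})$, then $n-w(v)\ge nL^{-3}-1$ throughout, by \eqref{eq:clock}. Its exposure is at least $L^2/2$.
\item If $v$ is not promoted, then $s_v=o(a)$ and hence $w(v)=o(n)$ until time $\tau$. Its exposure is at least $(1+\epsilon/2)L$.
\end{itemize}
By Lemma~\ref{lem:exposure}, a.a.s.\ all vertices of the last two kinds have degree at least $\gamma L$.
\end{proof}

\subsection{\CB restarts a Brownian motion}\label{sec:middle}

For larger $k$ the extra information on $G$ is of a different kind. Call $G$ \emph{good} if $\delta(G)\ge k$ and, whenever deleting fewer than $k$ vertices disconnects $G$, every component has at least $\sqrt L$ vertices. When $\delta(G)\ge k$, each such component has at least two vertices. So each of the following makes a graph with $\delta(G)\ge k$ good:
\begin{enumerate}[(G1)]
\item the neighbourhoods of any two vertices cover at least $k+\sqrt L$ vertices;
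\item $d\ge3$ and Breaker owns at most $d$ edges. Indeed, such a separation would require $2(d-1)>d$ of his edges.
\end{enumerate}

In this subsection we assume
\begin{equation}\label{eq:middle}
k\le L^7,\qquad L/k\to c\in[0,\infty),\qquad (a-k)/\sqrt k\to x\in\mathbb R .
\end{equation}
The \emph{partial score} at age $u$ of an attempt begun at $r$ is
\begin{equation}\label{eq:score}
\begin{split}
Z(r,u)&=\int_0^{\min\{u,2\}}\sqrt{1-s/2}\;dW(r+s)\\
&=\int_0^1\bigl(W(r+\min\{u,2-2y^2\})-W(r)\bigr)\,dy .
\end{split}
\end{equation}
The second expression shows that it is continuous in $r$, in $u$, and in $W$ with the uniform norm.

\begin{lem}\label{lem:V}
The function $V$ is continuous on $[0,\infty)\times\mathbb R$. Each $V(c,\cdot)$ is a distribution function, and $V(0,\cdot)=\Phi$.
\end{lem}

We now take $n/2$ rounds as the unit of time. Put $z(v)=1-w(v)/n$. By \eqref{eq:rate}, the exposure of $v$ grows at rate $a(z(v)+O(n^{-1/3}))$. Let $v_i$ be the target in move $i$, put $\zeta_i(v)=\chi_i(v)-q_i(v)$, and define
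\[W_n(t)=\sum_{i\le ant/2}\frac{\zeta_i(v_i)}{\sqrt{a\max\{z(v_i),k^{-1/2}\}}}.\]
All martingales are stopped if \eqref{eq:rate} fails. The jumps of $W_n$ are $o(1)$. In bounded time only $O(1)$ vertices reach work $n/2$, so targets with $z<k^{-1/2}$ occupy time $o(1)$. Hence the predictable variance of $W_n(t)$ tends to $t$, and $W_n$ converges in distribution to Brownian motion, whatever the strategy. Let $Z_n$ denote scores computed from $W_n$.

\begin{prop}\label{prop:middleB}
Under \eqref{eq:middle}, $\val_a(\cD_k)\le V(c,x)+o(1)$.
\end{prop}
\begin{proof}
Take any restart rule with deadline $c'<c$, or the rule without restarts if $c=0$. By backward induction we may assume that its decisions depend only on the past of $W$. At an arbitrarily small loss, we may also assume that they are almost surely continuous functions of that past, since Borel sets can be approximated in Wiener measure by sets with null boundary.

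Breaker applies the rule to $W_n$. He attacks a new vertex, isolated if possible, at time $0$, at each restart, and whenever an attack has lasted $n-1$ rounds. As in Proposition~\ref{prop:smallB}, a.a.s.\ isolated vertices are available until the deadline. The attack begun at time $R$ runs to its end. Its vertex $v$ gains exposure $a+o(1)$, and $z(v)=1-s/2+o(1)$ at time $R+s$. So its final degree is $a+\sqrt a\,(Z_n(R)+o(1))$, where the error tends to $0$ in probability. The probability that this is at least $k$ tends to $\prob{Z(R)\ge-x}$. Now use Lemma~\ref{lem:V}.
\end{proof}

\begin{prop}\label{prop:middleM}
Under \eqref{eq:middle}, against any strategy $G$ is good with probability at least $V(c,x)-o(1)$.
\end{prop}
\begin{proof}
We show that Breaker can only win by an almost uninterrupted attack begun before the deadline, and then extract a restart rule from his play. Fix $\epsilon>0$, then a large constant $t^*$, then a small $\eta>0$. An event holds \emph{typically} if the upper limit in $n$ of its failure probability tends to $0$ with $\eta$. Let $r_v$ be the time at which $w(v)$ reaches $\eta n$. Call $v$ a \emph{candidate} if $r_v<t^*$. There are at most $t^*/\eta$ candidates, and they appear at stopping times.

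\smallskip
\emph{Step 1: before time $r_v$.} Until $r_v$ the exposure of $v$ grows at rate at least $(1-2\eta)a$. Lemma~\ref{lem:exposure} shows that a.a.s.\ every non-candidate has degree at least $2k$ at time $t^*$. Applied with $\mu=(c+\epsilon/2)a$, it also shows that a.a.s.\ every $v$ with $r_v\ge c+\epsilon$ has degree at least $\gamma a$ at time $c+\epsilon$. Here $\gamma>0$ does not depend on $\eta$, and we take $\eta<\gamma/4$.

Let $M_v$ be the sum of $\zeta_i(v)$ over the moves with target $v$ before time $\min\{r_v,t^*\}$, and let $Q_v$ be its predictable variance. Then $Q_v\le3\eta a$ and $\sum_vQ_v\le2t^*a$. By Rosenthal's inequality,
\[\sum_v\E M_v^4=O\Bigl(\E\sum_v(Q_v^2+Q_v)\Bigr)=O(\eta a^2).\]
So typically all $|M_v|\le\epsilon\sqrt a$. Every candidate then has degree at least $a-a(1-\eta)^2-\epsilon\sqrt a-o(1)$ at time $r_v$.

\smallskip
\emph{Step 2: interruptions are costly.} For a candidate $v$ let $U_v=[r_v,r_v+2-2\eta]$. Let $\iota(s)$ be the amount of time in $[r_v,r_v+s]$ during which $v$ is not the target, and put $\iota_v=\iota(2-2\eta)$. At time $r_v+s$ we have
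\[z(v)=1-\eta-s/2+\iota(s)/2+O(1/n).\]
As $\iota$ is $1$-Lipschitz, $v$ gains exposure at least $a(1-\eta)^2+a\iota_v^2/4-o(1)$ during $U_v$. The sum $M'_v$ of the $\zeta_i(v)$ over $U_v$ has variance $O(a)$, so a.a.s.\ $|M'_v|\le a^{0.6}$ for all candidates. Typically, then, each candidate has degree at least
\begin{equation}\label{eq:deg}
a+a\iota_v^2/4+M_v'-2\epsilon\sqrt a
\end{equation}
at the end of $U_v$. If $r_v\ge c+\epsilon$, its degree is also at least $\gamma a+a(1-\eta)^2-2a^{0.6}>k$.

In particular, all degrees are at least $(1-o(1))k$ at time $t^*+2$. As Maker has no $K_{2,3}$ at that time, (G1) typically holds. Moreover, a vertex $v$ with final degree less than $k$ must be a candidate with
\begin{equation}\label{eq:winner}
r_v<c+\epsilon,\qquad\iota_v\le a^{-0.1},\qquad M_v'\le(-x+3\epsilon)\sqrt a .
\end{equation}

For each candidate, $M_v'/\sqrt a-Z_n(r_v)$ is the final value of a martingale started at $r_v$. Stop it if $\iota$ exceeds $a^{-0.1}$ within $U_v$. Its variance is then at most
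\[\int_0^2\Bigl(\sqrt{1-s/2}-\sqrt{(1-\eta-s/2)_+}\Bigr)^2ds+o(1)=O\bigl(\eta^2\ln(1/\eta)\bigr)+o(1).\]
There are $O(1/\eta)$ candidates, so typically all these stopped values are at most $\epsilon$ in absolute value. Thus \eqref{eq:winner} implies $Z_n(r_v)\le-x+4\epsilon$.

\smallskip
\emph{Step 3: a restart rule.} At each positive multiple $t\le c+2\epsilon$ of $\eta$, act as follows. If the current attempt has age at least $2-6\eta$ and partial score at most $-x+5\epsilon$, \emph{keep} it, that is, never restart again. Otherwise look at the most frequent target in $[t-\eta,t]$, and restart if its work is at most $9\eta n/4$.

By \eqref{eq:score} and the convergence of $W_n$, typically
\[|Z_n(r,u)-Z_n(r')|\le\epsilon\quad\text{whenever } r,r'\le t^*,\ |r-r'|\le3\eta,\ u\ge2-6\eta .\]
Suppose that $v$ has final degree less than $k$. We claim that $Z_n(R)\le-x+6\epsilon$. This is clear if some attempt is kept, so assume that none is. By \eqref{eq:winner}, the rule restarts at the multiple of $\eta$ in $[r_v+\eta,r_v+2\eta)$. It does not restart in $(r_v+3\eta,r_v+2-2\eta]$, since there the most frequent target is $v$ and its work exceeds $9\eta n/4$. So the attempt in progress at the last multiple $t$ of $\eta$ in $U_v$ began in $[r_v,r_v+3\eta]$. It meets the conditions for being kept at $t$. Hence $t$ is past the deadline, this attempt is the last one, and the claim follows.

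Along a subsequence, $W_n$ and the finitely many decisions converge jointly in distribution. Since $W_n$ is bounded in mean square on bounded intervals, its limit is a martingale for the joint filtration. By L\'evy's characterization it is a Brownian motion for that filtration. The limiting decisions therefore form a restart rule with deadline $c+2\epsilon$. Letting $\eta\to0$, we get
\[\limsup\prob{G\text{ is not good}}\le1-V(c+2\epsilon,x-6\epsilon).\]
Lemma~\ref{lem:V} completes the proof.
\end{proof}

\subsection{\CB has a single attempt}\label{sec:large}

Put $P^*=\prob{\Xi(0,d)\ge k}$. Lemma~\ref{lem:scan} with $t_0=0$ gives
\begin{equation}\label{eq:largeB}
\val_a(\cD_k)\le P^* .
\end{equation}

\begin{prop}\label{prop:large}
Let $L^7\le k\le n-3$, and suppose that $P^*$ is bounded away from $0$. Then $T=O(dn/k)$, and against any strategy $G$ is good with probability at least $P^*-o(1)$.
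\end{prop}
\begin{proof}
If $T\le d$, Breaker has fewer than $d$ moves and (G2) applies. So let $T>d$. By Markov's inequality,
\begin{equation}\label{eq:mean}
\sum_{t=1}^d\frac t{T-t}=\Omega(k).
\end{equation}
If $T\ge2d$ the sum is at most $2d^2/T$. Hence $T=O(d+d^2/k)=O(dn/k)$.

Suppose that $d\ge n/2$ and $T<d^2/(6k)$. Then $\Xi^-(0,d-L)$ is at least the number of its nonzero terms, which has mean at least $\sum_{t\le d-L}(t/T-7/n)\ge(3-o(1))k$. Apply Chernoff's bound and Lemmas~\ref{lem:star}(a) and~\ref{lem:scan}, with $k+L$ in place of $k$. All final degrees are at least $k+L$ with probability $1-ne^{-\Omega(k)}$, and (G1) applies. So we may assume that $T\ge d^2/(6k)$ whenever $d\ge n/2$.

We now choose a round $t_0$ by which Breaker must have committed himself. With $J$ and $\Delta$ as in Lemma~\ref{lem:star}(b), write $y=k-\E J$, $\Xi=\Xi(t_0,d)$ and $\rho=\rho_d$.

\emph{Case A: $d\ge\sqrt n$.} Let $t_0=\lceil L\sqrt T\rceil$. Since $T=O(dn/k)$, we have $t_0=o(d)$. Also $nt_0/T$ is $O(L\sqrt k)$ if $d\ge n/2$, and $O(Ln^{3/4})$ otherwise. Thus $y=(1-o(1))k$ and $\Delta=o(\sqrt k)$.

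\emph{Case B: $3\le d<\sqrt n$.} Let $t_0=2$. The terms with $t<d$ in \eqref{eq:mean} sum to $O(d\ln d)$, so $d/(T-d)=\Omega(n)$. Hence $T<d+1$, and Breaker has exactly $d$ moves. Also $\rho=\Omega(n)$, so $\xi_d$, and with it $\Xi$, takes each value with probability $O(1/n)$. Here $y\ge n/4$ and $\Delta=o(n)$.

In both cases $\prob{|\Xi-y|\le\Delta}=o(1)$; in Case A this follows from Lemma~\ref{lem:geom}. By Lemmas~\ref{lem:star}(b), \ref{lem:scan} and~\ref{lem:geom}, we can compute the success probability of the star strategy either from round $0$ or from round $t_0$. Comparing the results gives
\begin{equation}\label{eq:split}
\prob{\Xi\ge y}=P^*+o(1).
\end{equation}

Now consider any strategy. By Lemma~\ref{lem:star}, a.a.s.\ all degrees are at least $\E J-\Delta$ after round $t_0$. Condition on such a position, and let the \emph{leader} be a vertex of largest Breaker-degree. By Lemmas~\ref{lem:star}(a), \ref{lem:scan} and~\ref{lem:geom}, the leader ends with degree less than $k$ with probability at most
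\[\prob{\Xi^-(t_0,d)<y+\Delta}=1-P^*+o(1).\]
Every other vertex has Breaker-degree at most $(t_0+1)/2$. In Case B it cannot reach Breaker-degree $d$, and (G2) finishes the proof.

In Case A we show that a.a.s.\ every other vertex ends with degree at least $k+L$, which gives (G1). Put $g=\lfloor t_0/3\rfloor$. By Lemmas~\ref{lem:star}(a) and~\ref{lem:scan}, a given vertex fails with probability at most $\prob{\Xi^-(t_0,d+g)<y+2\Delta}$. This is at most $\prob{Y<y+2\Delta}$, where $Y$ is the sum of $\Xi^-(t_0,d)$ and $g$ independent copies of $\xi_d^-$.

We have
\[\E\Xi\le\operatorname{Var}\Xi\le(d-t_0)\rho(1+\rho)\le\rho^2T .\]
As the probability in \eqref{eq:split} is bounded away from $0$, the inequalities of Markov and Chebyshev give $\sqrt k=O(\rho\sqrt T)$ and $y\le\E\Xi+O(\rho\sqrt T)$. By \eqref{eq:rho}, $\E Y\ge\E\Xi+g\rho-7(1+\rho)$. Therefore
\[\E Y-(y+2\Delta)\ge\rho L\sqrt T/4 .\]
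The terms of $Y$ are independent and nonnegative, and the sum $\Sigma$ of their second moments is at most $4\rho^2T$. The inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$ gives the usual bound $\prob{Y\le\E Y-z}\le e^{-z^2/(2\Sigma)}$. So the vertex fails with probability at most $e^{-L^2/128}=o(1/n)$.
\end{proof}

\subsection{\RM builds a $k$-connected graph and packs Hamilton cycles}\label{sec:ham}

First we show that few vertices end with a small degree.

\begin{lem}\label{lem:sequence}
Against any strategy, a.a.s.\ for every $D\in[L,3n/4]$ at most $100D/a$ vertices have degree less than $D$ in $G$.
\end{lem}
\begin{proof}
For an integer $D\in[L,n/10+1]$, consider the game up to Maker's move $15Dn$, or all of it if it is shorter. At most $60D/a$ vertices reach Breaker-degree $n/2$ in this period. Any other vertex of final degree less than $D$ has at least $n/3$ free edges throughout. So the game lasts for the whole period, and the vertex has exposure at least $10D$. By Lemma~\ref{lem:exposure} this has probability at most $e^{-6D}\le n^{-6}$, and a union bound settles all $D\le n/10$.

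For $D>n/10$, the vertices in question have Breaker-degree at least $n/5$. Breaker owns at most $N/a$ edges, so there are at most $5n/a\le50D/a$ of them.
\end{proof}

An \emph{$S$-cover} is a union of vertex-disjoint paths, each with at least two edges, whose set of interior vertices is exactly $S$. The next lemma is a variant of the theorems of P\'osa and Kronk~\cite{Kronk}. We prove it by the closure method of Bondy and Chv\'atal~\cite{BC}.

\begin{lem}\label{lem:posa}
Let $2k\le D_0\le n/100$. Suppose that for every $D\in[D_0,3n/4]$ at most $D/100$ vertices of $G$ have degree less than $D$, and let $S$ be the set of vertices of degree less than $D_0$. Then $G-S$ is $k$-connected. If $G$ contains $r\le k/2$ edge-disjoint $S$-covers, it contains $r$ edge-disjoint Hamilton cycles.
\end{lem}
\begin{proof}
Note that $k+|S|\le0.51D_0$. Suppose that fewer than $k$ vertices disconnect $G-S$, and take a component with $m\le n/2$ vertices. These have $G$-degree less than $D=m+k+|S|$. So $D_0<D\le3n/4$ and $m\ge0.49D$, contrary to the hypothesis.

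We extend the covers to Hamilton cycles one by one, using only edges of $G-S$. Let $G'$ be $G-S$ without the edges of the earlier cycles, and put $n'=n-|S|$. Add to $G'$ the matching $M$ that joins the two ends of each path of the current cover. It suffices to find a Hamilton cycle of $G'$ through $M$. We have $|M|\le D_0/100$ and
\[\deg_{G'}(v)\ge\deg_G(v)-0.51D_0\ge0.49\deg_G(v).\]

Joining nonadjacent vertices $u,v$ with degree sum at least $n'+|M|$ does not affect whether such a cycle exists. Indeed, let $u=x_1,\dots,x_{n'}=v$ be a Hamilton path through $M$. There are more than $|M|$ indices $i$ for which $ux_{i+1}$ and $vx_i$ are edges. One of them has $x_ix_{i+1}\notin M$, and this closes a cycle through $M$.

Add such edges as long as possible. The vertices of $G$-degree at least $3n/4$ become a clique; extend it to a maximal clique. Suppose that $m\ge1$ vertices lie outside it, so $m\le3n/400$. By the hypothesis, one of them has $G$-degree at least $\max\{D_0,50m\}$, and hence $G'$-degree at least $m+|M|+1$. Each clique vertex has degree at least $n'-m-1$, so this vertex is joined to the whole clique, a contradiction. Thus the graph has become complete, and the cycle exists.
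\end{proof}

For linear $k$ we use a theorem of K\"uhn and Osthus. A graph on $n$ vertices is a \emph{robust $(\nu,\tau)$-expander} if, for every vertex set $Y$ with $\tau n\le|Y|\le(1-\tau)n$, at least $|Y|+\nu n$ vertices have $\nu n$ or more neighbours in $Y$.

\begin{thm}[{\cite[Theorem 1.2]{KO}}]\label{thm:KO}
For every $\alpha>0$ there is $\tau>0$ such that, for every $\nu>0$ and all large $n$, each regular robust $(\nu,\tau)$-expander on $n$ vertices of even degree at least $\alpha n$ decomposes into Hamilton cycles.
\end{thm}

\begin{lem}\label{lem:dense}
Let $n/200<k\le n-3$. If $\delta(G)\ge k$ and the complement of $G$ has $O(d)$ edges, then for large $n$ the graph $G$ contains $r=\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles.
\end{lem}
\begin{proof}
Let $H$ be the $2r$-regular circulant graph given by a random $r$-set of differences from $\{1,\dots,\lfloor(n-1)/2\rfloor\}$. By Hoeffding's inequality, a.a.s.\ its nontrivial eigenvalues are $O(\sqrt{nL})$. Fix such an $H$. By the expander mixing lemma, the number of adjacent pairs in $X\times Y$ is
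\begin{equation}\label{eq:qr}
2r|X||Y|/n+o(n^2)\qquad\text{for all vertex sets }X,Y .
\end{equation}
We move $H$ into $G$ by $O(d)$ switchings, during which \eqref{eq:qr} remains true.

Let $uv$ be an edge of $H$ that is not in $G$. Since $\delta(G)\ge2r$, there are edges $ux$ and $vy$ of $G$ that are not in $H$; possibly $x=y$. We claim that $G$ has an edge $x'y'$ outside $H$ with $x',y'\notin\{u,v,x,y\}$ and $xx',yy'\in H$. The complement of $H$ is $D$-regular with $D\in\{d-1,d\}$. If $D\ge n/10$, then \eqref{eq:qr} gives $\Omega(n^2)$ non-edges of $H$ between $N_H(x)$ and $N_H(y)$, and the claim follows. Let $D<n/10$. Of the $nD/2$ non-edges of $H$, at most $(2D+4)D$ meet $\{u,v,x,y\}$ or a non-neighbour of $x$ or $y$, and $O(D)$ are missing from $G$. Again the claim follows.

Replace $uv,xx',yy'$ by $ux,vy,x'y'$. This preserves all degrees and reduces the number of edges of $H$ outside $G$. Eventually $H\subseteq G$. Take $\alpha=1/201$ and $\tau$ from Theorem~\ref{thm:KO}. By \eqref{eq:qr}, if $|Y|\ge\tau n$ then all but $o(n)$ vertices have at least $\alpha\tau n/2$ neighbours in $Y$. So $H$ is a robust $(\alpha\tau/2,\tau)$-expander, and it decomposes into $r$ Hamilton cycles.
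\end{proof}

\begin{prop}\label{prop:structure}
Against any strategy the following hold a.a.s.
\begin{enumerate}[(a)]
\item Assume \eqref{eq:small} and fix $\gamma>0$. If $G$ contains a branching as in Proposition~\ref{prop:smallM}, then $G\in\cH_k$.
\item Assume that $k=\Omega(L)$, $k\le n-3$ and $T=O(dn/k)$. If $G$ is good, then $G\in\cH_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $r=\lfloor k/2\rfloor$ and assume the conclusion of Lemma~\ref{lem:sequence}.

(a) As $a\to\infty$, Lemma~\ref{lem:posa} applies with $D_0=\gamma L$; for $D<L$ use the bound for $D=L$. From $v\in S$, start along $k$ different arcs and follow arcs until leaving $S$. These $k$ paths share only $v$. Since $G-S$ is $k$-connected, so is $G$.

Treat the vertices of $S$ with ancestors before descendants. When we reach $v$, at most one edge at $v$ is coloured, namely its incoming arc. Colour some of its outgoing arcs so that each of $r$ colours appears exactly twice at $v$. In the end, each vertex outside $S$ lies on at most one coloured edge, and there are no cycles. So the colour classes are $S$-covers.

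(b) Let $k>n/200$. Breaker then owns $O(d)$ edges, and Lemma~\ref{lem:dense} gives the cycles. Since $G$ is good, a separator with fewer than $k$ vertices would require at least $\sqrt L\,d/2$ edges of Breaker. So there is none.

Now let $k\le n/200$. The bound on $T$ gives $a=\Omega(k)$. So Lemma~\ref{lem:posa} applies with $D_0=2k$, and $|S|=O(1)$. A separator of $G$ with fewer than $k$ vertices would leave a component inside $S$, which is impossible as $G$ is good.

For each $v\in S$ select $2r$ incident edges, including all those inside $S$. We colour them with $r$ colours, first giving distinct colours to the edges inside $S$. Then treat the vertices $v\in S$ in turn. Each colour has two slots at $v$, and the uncoloured selected edges at $v$ must be matched to the unfilled slots. An edge $vu$ may not take a colour already present at $u$. Each edge is barred from $O(1)$ slots, and each slot from $O(1)$ edges. Since $r\to\infty$, Hall's theorem gives a perfect matching. Each colour class has degree $2$ on $S$, degree at most $1$ elsewhere, and at most one edge inside $S$. So it is an $S$-cover.
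\end{proof}

\subsection{Proofs of the theorems}

It suffices to bound $\val_a(\cD_k)$ from above and $\val_a(\cH_k)$ from below. Both are monotone in $a$ by Lemma~\ref{lem:mono}.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Under \eqref{eq:small}, combine Propositions~\ref{prop:smallB}, \ref{prop:smallM} and~\ref{prop:structure}(a) with Lemma~\ref{lem:poisson}. If $a\ge10(k+\ln L)$, then $p\le e^{-h(a,k)}\le L^{-5}$ and the formula tends to $1$. So does the value, by monotonicity from $a=10(k+\ln L)$.

It remains to consider $p$ bounded away from $0$, which includes $a<k$. Then $a\le k+O(\sqrt k)$. If $a\ge k$ we have $p\le1/2$, so the formula tends to $0$. Take $a'=k+\omega\sqrt k\ge a$, with $\omega\to\infty$ so slowly that $a'=o(L)$ and the formula for $a'$ still tends to $0$. Then \eqref{eq:small} holds for $a'$, and monotonicity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:middle} and~\ref{thm:large}]
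Under \eqref{eq:middle} the value tends to $V(c,x)$, by Propositions~\ref{prop:middleB}, \ref{prop:middleM} and~\ref{prop:structure}(b). Together with Lemma~\ref{lem:V}, this proves Theorem~\ref{thm:middle}.

Suppose that $k\to\infty$, $k=o(n^{2/3})$ and $a=k+O(\sqrt k)$. Then $\Xi(0,d)$ has mean $a+o(\sqrt k)$ and variance $(1+o(1))k$, and its terms have means $o(1)$. Lyapunov's central limit theorem gives $P^*=\Phi((a-k)/\sqrt k)+o(1)$, and monotonicity extends this to all $a$. So for $k\le L^7$, Theorem~\ref{thm:large} follows from the case $c=0$ of the previous paragraph and monotonicity. For $k\ge L^7$ it follows from \eqref{eq:largeB} and Propositions~\ref{prop:large} and~\ref{prop:structure}(b).
\end{proof}

\begin{prop}\label{prop:last}
A game of degree $n-1$ has value $1$ if $a\ge N$, and $0$ otherwise. A game of degree $n-2$ has value $\exp(-4(N-2a)_+/n)+o(1)$.
\end{prop}
\begin{proof}
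Here $\cH_k=\cD_k$, by Walecki's decomposition of $K_n$ into Hamilton cycles and at most one perfect matching. The first statement is then clear.

For the second, by monotonicity we may assume that $0<N-2a=O(n)$. After Maker's first turn, a.a.s.\ every vertex has $(1/2+o(1))n$ free edges. Whichever edge Breaker takes, it meets a fraction $(4+o(1))/n$ of the free edges. He loses exactly when none of these is among the $N-2a-1$ uniformly random edges left after her second turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By monotonicity we may take $\epsilon$ small. We always have $a_2\ge k$. Also $a_2\sim k$ if $k=o(n)$, and $a_1\sim k$ if $k/\ln L\to\infty$.

Let $k=o(L)$, so that the claimed threshold is $a_1$. The ratio $h(a,k)/a$ increases for $a\ge k$. For $a=(1+\epsilon)a_1$ we get $p\le e^{-h(a,k)}\le L^{-1-\epsilon}$, and the value tends to $1$. For $a=(1-\epsilon)a_1$ we may assume \eqref{eq:small}. Then $k\le(1-\epsilon)a_1$, so $a=O(\ln L)$ and
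\[Ia=h(a,k-1)\le h(a,k)+\ln(ea)\le(1-\epsilon+o(1))\ln L .\]
By Lemma~\ref{lem:poisson}, $p\ge L^{-1+\epsilon/2}$, and the value tends to $0$.

If $k=\Theta(L)$, use Theorem~\ref{thm:middle}. If $k\ge n-2$, use Proposition~\ref{prop:last}.

In the remaining range Theorem~\ref{thm:large} applies. Put $T_2=n^2/(2a_2)$. The definition of $a_2$ says that $d=T_2(1-e^{-n/T_2})$, or equivalently
\[\int_0^d\frac{t}{T_2-t}\,dt=k .\]
For $a=(1\pm\epsilon)a_2$ we have $T\sim T_2/(1\pm\epsilon)$. If $d=o(n)$, then $T_2\sim d$. The plus sign gives $T<d$ and $P^*=1$, and the minus sign gives $\E\Xi(0,d)=O(d)=o(k)$. If $d=\Omega(n)$, then $d/T$ is bounded away from $1$, so the variance of $\Xi(0,d)$ is of the order of its mean. That mean is at least $(1+\epsilon/2)k$ for the plus sign and at most $(1-\epsilon/2)k$ for the minus sign. Chebyshev's inequality completes the proof.
\end{proof}

\section{Remarks and Open Problems}

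The limit in Theorem~\ref{thm:middle} is given as the value of a control problem. We do not know a closed form for $V(c,x)$ when $c>0$, nor the boundary at which an attempt should be discarded.

Our Hamilton cycles are found in the final graph, so the proofs give no useful bound on the time Maker needs. Above the threshold, the proof in~\cite{GS} produces one cycle within $O(n\ln n)$ rounds. It is natural to ask whether, above the threshold, $k/2$ cycles appear as soon as the minimum degree reaches $k$, also for growing even $k$.

Finally, one can let Breaker claim $b$ edges per turn. For $b\ge n-1$ the minimum degree game is decided by Maker's first turn, so it becomes a question about $G(n,a)$. It would be interesting to see how the three laws above turn into those of the random graph as $b$ approaches $n$.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
We may assume that $u<T$, since otherwise both sums are infinite. A geometric variable is Poisson with an exponentially distributed mean. So $\Xi$ is a mixture of Poisson variables, and
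\[\prob{\Xi=y}\le\max_\lambda\prob{\Po(\lambda)=y}=e^{-y}y^y/y!\le y^{-1/2}.\]

Couple the sums so that $\Xi^-\le\Xi$. By \eqref{eq:rho}, $\E(\Xi-\Xi^-)\le7+7\E\Xi/n$. If $\E\Xi\le ny^{1/8}$, then a.a.s.\ $\Xi-\Xi^-\le y^{1/4}$, while $\prob{y\le\Xi\le y+y^{1/4}}=o(1)$ by the first part. Otherwise $\E\Xi^-\ge ny^{1/8}/2$, and
\[\E e^{-\Xi^-/n}=\prod_t\frac1{1+(1-e^{-1/n})\E\xi_t^-}\le\frac{2n}{\E\Xi^-}=o(1).\]
In that case both probabilities are $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
For $K=0$ both statements hold with equality, so let $K\ge1$. From $\prob{\Po(u)=y}=e^{-\beta u}\theta^{-y}\prob{\Po(\theta u)=y}$ we get
\begin{equation}\label{eq:tilt}
\prob{\Po(a-s)\le K-j}=e^{-Ia}e^{\beta s}\theta^j\sum_{i\ge0}\theta^i\prob{\Po(K-\theta s)=K-j-i}.
\end{equation}
Let $m(\lambda)=\max_y\prob{\Po(\lambda)=y}$. This function is continuous and asymptotic to $(2\pi\lambda)^{-1/2}$. So the sum in \eqref{eq:tilt} is at most $(1+o(1))m(K)/\beta$ for $s\le s_0$. For $s=j=0$ it is at least
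\[m(K)\sum_{i\ge0}\theta^i\left(1-\frac{i(i-1)}{2K}\right)=\frac{m(K)}\beta\left(1-\frac{\theta}{\beta^2a}\right).\]
Thus $p\sim e^{-Ia}m(K)/\beta$, and the second statement follows. Finally, $\beta/m(K)$ has order $\beta\sqrt K$, which for large $n$ lies between $1/2$ and $\sqrt{2Ia}$. Hence $\ln(1/p)=Ia+O(\ln(Ia))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
For $\theta=0$ take $\phi(x)=(e^x-1)_+$. Otherwise consider the equation
\[g(x)=\frac I\beta+\frac\theta\beta\int_{(x-\ell)_+}^xg(y)\,dy\qquad(x\ge0).\]
Its right side is a monotone contraction on bounded continuous functions, because $\theta\ell<\beta$. If the lower limit were $x-\ell$, both $1$ and $1-e^{-x}$ would be solutions. For $x<0$ the first is positive and the second is negative. So the contraction preserves the inequalities $1-e^{-x}\le g(x)\le1$, and its fixed point satisfies them.

Set $g=0$ on the negative axis and $\phi(x)=\int_0^xe^yg(y)\,dy$. The function $\beta\phi'(x)+\phi(x-\ell)-\phi(x)$ is continuous for $x>0$ and tends to $I$ as $x\downarrow0$. For $x\ne\ell$ its derivative is $e^x(\beta g'(x)-\theta g(x)+\theta g(x-\ell))=0$.
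\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Clearly $V$ is monotone in each variable and $V(0,\cdot)=\Phi$. Since $\max_{r\le c}|Z(r)|$ is finite, $V(c,\cdot)$ has limits $0$ and $1$.

Under any rule at most $c+1$ attempts reach age $1$, and the last attempt is one of them. When an attempt reaches age $1$, the rest of its score is normal with variance $1/4$ and independent of the past. So $Z(R)$ has density at most $c+1$, and $V(c,\cdot)$ is $(c+1)$-Lipschitz.

Let $0<c<c'$ and $\lambda=c'/c$. A rule for $W$ with deadline $c'$ becomes a rule for $\widetilde W(t)=\lambda^{-1/2}W(\lambda t)$ with deadline $c$ when all its times are divided by $\lambda$. By \eqref{eq:score}, $\max_{r\le c'}|\widetilde Z(r/\lambda)-Z(r)|$ tends to $0$ in probability as $\lambda\to1$ with $c'$ bounded. Together with the Lipschitz bound, this gives $V(c,x)-V(c',x)\to0$. Continuity at $c=0$ follows from $\max_{r\le c'}|Z(r)-Z(0)|\to0$ as $c'\to0$.
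\end{proof}

\end{document}
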